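\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mf}{\mathfrak{f}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mq}{\mathfrak{q}}
\newcommand{\mr}{\mathfrak{r}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
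\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\im}{Im}

\title{A short proof that solitary Lie algebras are solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conti, del Barco and Rossi proved that a Lie algebra with an essentially unique ad-invariant metric is solvable, and more generally that every $T^*$-solitary Lie algebra is solvable. We obtain the general statement by computing one trace on a Levi subalgebra. The argument needs no metric on the Lie algebra, no splitting into irreducible ideals, no double extensions and no cohomology.

We also give short proofs of their theorems relating the solitary condition to the cotangent Lie algebra and to uniqueness of the metric. In the latter, Gram--Schmidt orthogonalization takes the place of the Krull--Schmidt theorem.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
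\footnotetext{\emph{MSC class 2020}: \emph{Primary} 17B05; \emph{Secondary} 17B30, 17B40, 53C50}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section*{Introduction}
A bi-invariant pseudo-Riemannian metric on a connected Lie group amounts to an \emph{ad-invariant metric} on its Lie algebra $\g$, namely a nondegenerate symmetric bilinear form $g$ for which every $\ad X$ is skew-adjoint. Automorphisms of $\g$ permute these metrics, and one may ask when there is essentially a single orbit. A sufficient condition for uniqueness up to scale goes back to Medina and Revoy \cite{MeRe93}.

The question was studied systematically by Conti, del Barco and Rossi \cite{CdBR}. They call $g$ \emph{solitary} if each self-adjoint endomorphism commuting with $\ad\g$ equals $D+D^*$ for some derivation $D$. They show that this characterizes uniqueness up to automorphisms and, over $\R$, up to a sign on each irreducible factor. They also introduce a version of the condition that makes sense without a metric, called \emph{$T^*$-solitary} because it holds exactly when the cotangent $T^*\g=\g\ltimes\g^*$ is solitary. Their main structural result is that every $T^*$-solitary Lie algebra is solvable \cite[Theorem 6.3]{CdBR}.

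The proof in \cite{CdBR} passes to the cotangent in order to have a metric, and then to an irreducible factor; each reduction requires showing that the solitary condition survives. Next, Levi's theorem and the structure theorem of Medina and Revoy \cite{MedinaRevoy} exhibit a nonsolvable factor as a double extension by a simple Lie algebra. Finally, an obstruction for double extensions is combined with the fact that derivations of a simple Lie algebra are inner.

A second route can be assembled from the literature on the Koszul map. By an exact sequence of Pirashvili \cite{Pirashvili} and of Neeb and Wagemann \cite{NW}, who credit part of it to Bordemann, $\g$ is $T^*$-solitary precisely when all the $3$-cocycles $B([\cdot,\cdot],\cdot)$, with $B$ an invariant symmetric form, are exact. On a semisimple Lie algebra exactness forces $B=0$, by the results of Chevalley, Eilenberg and Koszul on its cohomology \cite{ChE,Koszul}, and Levi's theorem then gives solvability. In this language, the conclusion is mentioned in passing in the introduction of Cornulier's paper \cite{Cornulier}.

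In this note we keep Levi's theorem, which both routes use, and replace everything else with the identity $\Tr([D,A]A)=0$. The proof consists of a one-line linear computation (Lemma~\ref{lem:basic}) and one paragraph (Theorem~\ref{thm:main}), and it is valid over any field of characteristic zero. Its ingredients are not new. The trace identity is the classical reason why derivations are skew-adjoint for the Killing form. The device of pulling back a form along a split projection, and then restricting, appears in \cite[\S 2.4]{Cornulier} for cotangents and in \cite[Proposition 6.1]{CdBR} for double extensions. Our point is that these two observations suffice when applied directly to $\g$.

The same lemma shortens the other steps leading from uniqueness of the metric to solvability, and we prove them too (Corollary~\ref{cor:cotangent} and Theorem~\ref{thm:unique}), so that no result of \cite{CdBR} is assumed. We do not revisit the parts of that paper on weakly solitary metrics, on the metric Nikolayevsky derivation, or on nilpotent Lie algebras of low dimension.

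\smallskip

Section~\ref{sec:forms} fixes notation and expresses the two solitary conditions in terms of bilinear forms. Section~\ref{sec:solvable} proves solvability. Section~\ref{sec:cotangent} treats gradings and cotangents, and Section~\ref{sec:unique} treats the orbits of the automorphism group. Section~\ref{sec:koszul}, on which nothing else depends, records the link with the Koszul map.

\section{Invariant forms and cocycles}\label{sec:forms}
In this section we recall the definitions and prove the only lemma needed for solvability. Lie algebras are finite-dimensional over a field $\K$ of characteristic zero.

Let $S(\g)$ be the space of symmetric bilinear forms $B$ on $\g$ which are \emph{invariant}, meaning that $B([X,Y],Z)+B(Y,[X,Z])=0$ for all $X,Y,Z\in\g$. The ad-invariant metrics are the nondegenerate elements of $S(\g)$. An arbitrary bilinear form $\beta$ on $\g$ is a \emph{cocycle} if
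\begin{equation}\label{eq:cocycle}
\beta([X,Y],Z)+\beta(Y,[X,Z])=\beta(X,[Y,Z]),\qquad X,Y,Z\in\g.
\end{equation}
This says that $X\mapsto\beta(X,\cdot)$ is a derivation of $\g$ with values in the coadjoint module $\g^*$. Set
\[\beta^\sym(X,Y)=\beta(X,Y)+\beta(Y,X),\qquad E(\g)=\{\beta^\sym\mid \beta\text{ is a cocycle}\}.\]
Symmetrizing \eqref{eq:cocycle} in $Y$ and $Z$ shows that $E(\g)\subset S(\g)$. As in \cite{NW}, elements of $E(\g)$ will be called \emph{exact}. Invariant forms, cocycles and exact forms are all preserved by pullback along homomorphisms, and in particular by restriction to subalgebras.

The following are Definitions 5.2 and 2.5 of \cite{CdBR}, with linear maps $\g\to\g^*$ written as bilinear forms.
\begin{definition}
A Lie algebra $\g$ is \emph{$T^*$-solitary} if $E(\g)=S(\g)$. An ad-invariant metric $g$ on $\g$ is \emph{solitary} if every $g$-self-adjoint endomorphism that commutes with all $\ad X$ equals $D+D^*$ for some $D\in\Der(\g)$.
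\end{definition}

\begin{lemma}\label{lem:basic}
If $B\in S(\g)$ and $D\in\Der(\g)$, then $B(D\cdot,\cdot)$ is a cocycle. If $B$ is nondegenerate, every cocycle is of this form.
\end{lemma}
\begin{proof}
For any endomorphism $D$ and $\beta=B(D\cdot,\cdot)$, invariance of $B$ gives
\[\beta([X,Y],Z)+\beta(Y,[X,Z])-\beta(X,[Y,Z])=B\bigl(D[X,Y]-[X,DY]-[DX,Y],\,Z\bigr).\]
Both claims follow, since for nondegenerate $B$ every bilinear form is $B(D\cdot,\cdot)$ for some $D$.
\end{proof}

Write $L_DB=B(D\cdot,\cdot)+B(\cdot,D\cdot)$. By the lemma, $L_D$ maps $S(\g)$ into $E(\g)$ for every derivation $D$, and
\begin{equation}\label{eq:tangent}
E(\g)=\{L_Dg\mid D\in\Der(\g)\}\qquad\text{for every ad-invariant metric }g.
\end{equation}
This gives at once Proposition 2.16 and Theorem 5.8 of \cite{CdBR}:

\begin{corollary}\label{cor:same}
An ad-invariant metric $g$ on $\g$ is solitary if and only if $\g$ is $T^*$-solitary.
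\end{corollary}
\begin{proof}
The map $\phi\mapsto g(\phi\cdot,\cdot)$ identifies the self-adjoint endomorphisms commuting with $\ad\g$ with $S(\g)$, and it sends $D+D^*$ to $L_Dg$. Now apply \eqref{eq:tangent}.
\end{proof}

Since the choice of metric is irrelevant, a Lie algebra is called \emph{solitary} if it admits an ad-invariant metric and is $T^*$-solitary.

\section{Levi subalgebras and solvability}\label{sec:solvable}
This section contains the main proof. We use two textbook facts \cite[Chapter III]{Jacobson}. \emph{Levi's theorem} states that the solvable radical $\mr$ of $\g$ has a complementary semisimple subalgebra $\ms$, called a Levi subalgebra. \emph{Cartan's criterion} states that the Killing form $\kappa(X,Y)=\Tr(\ad X\ad Y)$ of a semisimple Lie algebra is nondegenerate.

\begin{theorem}[{\cite[Theorem 6.3]{CdBR}}]\label{thm:main}
Every $T^*$-solitary Lie algebra is solvable.
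\end{theorem}
\begin{proof}
Let $\ms$ be a Levi subalgebra of $\g$, with Killing form $\kappa$. The projection $p\colon\g\to\ms$ along $\mr$ is a homomorphism, so $p^*\kappa\in S(\g)$, and by hypothesis $p^*\kappa=\beta^\sym$ for some cocycle $\beta$. By Lemma~\ref{lem:basic}, applied to $(\ms,\kappa)$, the restriction of $\beta$ to $\ms$ is $\kappa(D\cdot,\cdot)$ for some $D\in\Der(\ms)$. For $X\in\ms$ we have $\ad(DX)=[D,\ad X]$ as operators on $\ms$, whence
\begin{equation}\label{eq:trace}
\beta(X,X)=\Tr\bigl([D,\ad X]\ad X\bigr)=0.
\end{equation}
Thus $\kappa(X,X)=2\beta(X,X)=0$ on $\ms$. As $\kappa$ is nondegenerate, $\ms=0$ and $\g=\mr$.
\end{proof}

The same computation measures how far a nonsolvable Lie algebra is from being $T^*$-solitary.

\begin{corollary}\label{cor:codim}
If $\ms$ is a Levi subalgebra of $\g$, then $E(\g)$ has codimension at least $\dim S(\ms)$ in $S(\g)$.
\end{corollary}
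\begin{proof}
Equation \eqref{eq:trace} holds for every cocycle $\beta$, so the restriction map $S(\g)\to S(\ms)$ vanishes on $E(\g)$. This map is onto, because $p^*$ is a right inverse.
\end{proof}

\section{Gradings and cotangents}\label{sec:cotangent}
We now compare $\g$ with its cotangent. The comparison is a special case of a statement on gradings, which corresponds to \cite[Corollary 1.4]{Cornulier}; its ``if'' part is \cite[Proposition 5.13]{CdBR}. As in both papers, the tool is the derivation defined by the grading, but we apply it directly to invariant forms.

\begin{proposition}\label{prop:graded}
Let $\mq=\bigoplus_{i\geq0}\mq_i$ be a Lie algebra graded by the nonnegative integers. Then $\mq$ is $T^*$-solitary if and only if $\mq_0$ is.
\end{proposition}
\begin{proof}
The projection $p\colon\mq\to\mq_0$ is a homomorphism. If $\mq$ is $T^*$-solitary and $B\in S(\mq_0)$, then $p^*B$ is exact, and hence so is its restriction $B$.

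For the converse, let $N$ be the derivation that acts on $\mq_i$ as multiplication by $i$. Write $B\in S(\mq)$ as $\sum_m B_m$, where $B_m$ vanishes on $\mq_i\times\mq_j$ unless $i+j=m$. Then $L_NB_m=mB_m$. Since $L_N$ preserves $S(\mq)$, each $B_m$ lies in $S(\mq)$. For $m>0$, the form $B_m=\frac1mL_NB_m$ is exact. The remaining term $B_0=p^*(B|_{\mq_0})$ is exact because $\mq_0$ is $T^*$-solitary.
\end{proof}

The cotangent $T^*\g=\g\ltimes\g^*$ is formed using the coadjoint action on the abelian ideal $\g^*$, and the duality pairing makes it a Lie algebra with an ad-invariant metric. It is graded with $\g$ in degree $0$ and $\g^*$ in degree $1$. Hence Proposition~\ref{prop:graded} and Corollary~\ref{cor:same} yield:

\begin{corollary}[{\cite[Corollary 5.3]{CdBR}}]\label{cor:cotangent}
The cotangent $T^*\g$ is solitary if and only if $\g$ is $T^*$-solitary.
\end{corollary}

\section{Orbits of ad-invariant metrics}\label{sec:unique}
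In this section $\K=\R$ or $\C$, and we identify the solitary condition with uniqueness of the metric. Two ad-invariant metrics are \emph{equivalent} if one is the pullback of the other by an automorphism. The use of open orbits and of line segments follows \cite{CdBR}. That paper compares two orthogonal decompositions by means of the Krull--Schmidt theorem; here a small perturbation followed by Gram--Schmidt orthogonalization does the same job.

Given an ad-invariant metric $g$ on $\g$, we can write
\begin{equation}\label{eq:split}
\g=\g_1\oplus\dots\oplus\g_k,\qquad g=g_1+\dots+g_k,
\end{equation}
as an orthogonal direct sum of nonzero ideals, none of which admits a further splitting of this kind. Any orthogonal decomposition into irreducible ideals qualifies.

\begin{theorem}[{cf.\ \cite[Theorem 2.17]{CdBR}}]\label{thm:unique}
Let $g$ be an ad-invariant metric on $\g$, and fix a decomposition \eqref{eq:split}. The following are equivalent:
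\begin{enumerate}[label=(\roman*)]
\item\label{it:sol} $g$ is solitary;
\item\label{it:uni} every ad-invariant metric on $\g$ is equivalent to $g$ (if $\K=\C$), or to one of the metrics $\pm g_1\pm\dots\pm g_k$ (if $\K=\R$);
\item\label{it:count} there are at most countably many equivalence classes of ad-invariant metrics on $\g$.
\end{enumerate}
\end{theorem}
\begin{proof}
The ad-invariant metrics form a nonempty open subset $M$ of $S(\g)$, on which the Lie group $\Aut(\g)$ acts. For $h\in M$, the orbit map $\psi\mapsto\psi^*h$ has constant rank, and its differential at the identity is $D\mapsto L_Dh$. By \eqref{eq:tangent}, this differential has image $E(\g)$.

If $g$ is not solitary, then $E(\g)\neq S(\g)$, so every orbit has measure zero by Sard's theorem. Thus \ref{it:count} implies \ref{it:sol}. Clearly \ref{it:uni} implies \ref{it:count}.

Now assume \ref{it:sol}. Then all orbits are open, so metrics in the same connected component of $M$ are equivalent. If $\K=\C$, then $M$ is the complement of the zero set of a polynomial in a complex vector space. Hence it is connected, and \ref{it:uni} follows.

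Let $\K=\R$ and $h\in M$. We first make the $\g_j$ mutually orthogonal for $h$. Set $\mf_j=\g_1\oplus\dots\oplus\g_j$ and $\mf_0=0$. Since $g$ is nondegenerate on each $\mf_j$, so is $h+tg$ for all but finitely many $t$. The orbit of $h$ is open, so we may assume that $h$ itself is nondegenerate on each $\mf_j$. Let $\mh_j$ be the $h$-orthogonal complement of $\mf_{j-1}$ in $\mf_j$, which is an ideal of $\g$ by invariance of $h$. Then
\[\g=\mh_1\oplus\dots\oplus\mh_k,\qquad \mh_j\cong\mf_j/\mf_{j-1}\cong\g_j,\]
and the sum is $h$-orthogonal. The isomorphisms $\g_j\to\mh_j$ add up to an automorphism of $\g$. Pulling $h$ back by it, we may assume that $h=h_1+\dots+h_k$, with $h_j$ an ad-invariant metric on $\g_j$.

It remains to join each $h_j$ to $g_j$ or $-g_j$ by a path of ad-invariant metrics on $\g_j$. Write $h_j=g_j(\phi\cdot,\cdot)$, where $\phi$ is invertible, self-adjoint and commutes with $\ad\g_j$. If $\lambda$ is a real eigenvalue of $\phi$ and $n=\dim\g_j$, then
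\[\g_j=\ker(\phi-\lambda\id)^n\oplus\im(\phi-\lambda\id)^n\]
is a $g_j$-orthogonal sum of ideals, so the second summand is zero. Therefore $\phi$ has at most one real eigenvalue. Let $\epsilon=\pm1$ be its sign, or $\epsilon=1$ if there is none. Then $(1-t)\phi+t\epsilon\id$ is invertible for $0\leq t\leq1$, so the segment from $h_j$ to $\epsilon g_j$ consists of ad-invariant metrics.
\end{proof}

Combining this with Theorem~\ref{thm:main} and Corollaries~\ref{cor:same} and~\ref{cor:cotangent}, we obtain:

\begin{corollary}
Let $\g$ be a real or complex Lie algebra admitting an ad-invariant metric. The metric on $\g$ is unique in the sense of Theorem~\ref{thm:unique}\ref{it:uni} if and only if the same holds for $T^*\g$. In that case $\g$ is solvable.
\end{corollary}

\begin{remark}
For an arbitrary $\g$, the proof shows that all orbits in $M$ have the same codimension as $E(\g)$ in $S(\g)$. By Corollary~\ref{cor:codim}, this codimension is at least the number of simple ideals of a Levi subalgebra.
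\end{remark}

\section{The Koszul map and low dimension}\label{sec:koszul}
We close by verifying the dictionary mentioned in the introduction, which is part of the exact sequence in \cite{NW}. Let $B\in S(\g)$, and let $d$ be the Chevalley--Eilenberg differential. The bilinear forms $\beta$ with $\beta^\sym=B$ are the forms $\frac12B+\eta$ with $\eta$ alternating. For these, \eqref{eq:cocycle} reads
\[B(X,[Y,Z])=2\bigl(\eta([X,Y],Z)+\eta([Y,Z],X)+\eta([Z,X],Y)\bigr)=-2\,d\eta(X,Y,Z).\]
So $B$ belongs to $E(\g)$ if and only if its $3$-form is a coboundary. The $T^*$-solitary Lie algebras are therefore the $\mathcal I$-exact Lie algebras of Magnin \cite{Magnin}, that is, those whose reduced Koszul map vanishes in the terminology of \cite{Cornulier}.

\begin{remark}
Cornulier proves that the reduced Koszul map vanishes for solvable Lie algebras of dimension $\leq8$, and gives a $9$-dimensional solvable Lie algebra with an ad-invariant metric for which it does not \cite[Theorems 7.1 and 7.2]{Cornulier}. Hence the converse of Theorem~\ref{thm:main}, established in \cite{CdBR} up to dimension $6$, holds up to dimension $8$ and fails in dimension $9$.
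\end{remark}

\end{document}
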